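# A sequential program for the full axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey's calculus dLPA$^\omega$ computes with countable and dependent choice in classical arithmetic by memoization, and he asked whether the method extends to the full axiom of choice. Krivine later gave a program for full choice, using a parallel instruction. We realize full choice on a deterministic sequential machine: the Krivine machine with two additional rules for a shared cell. We obtain normalization, consistency and witness extraction for a calculus whose types are the theorems of ZFC. The main new ingredient is that every Krivine realizability model over a ground model of ZFC satisfies Blass's axiom SVC. Consequently every such model is a symmetric extension of a model of ZFC.

## 1. Introduction

### 1.1 Previous results

The main theorem of Miquey [15] is normalization and consistency for dLPA$^\omega$, a variant of Herbelin's calculus [6] for classical arithmetic in finite types with countable and dependent choice. Choice functions are memoized in lazy streams. In his conclusion Miquey asks for an extension to the full axiom of choice (AC). He identifies the obstacle: when equality on the domain is undecidable, one cannot test whether an argument has already been seen.

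Programs are also known for dependent choice by bar recursion [2], for a well-ordering of the reals [9, 12], and for restricted forms of Zorn's lemma [4].

The strongest result known to me is Krivine's program for full AC [13]. It uses an instruction of parallelism, which makes the characteristic Boolean algebra $\gimel 2$ have four elements. This allows AC to be forced over the realizability model. Such bounds on $\gimel 2$ correspond to nondeterministic voting instructions [5].

Karagila [8] asked whether realizability models correspond to symmetric extensions. He reported a positive answer, following from Krivine's work, for a particular model.

### 1.2 The machine

Terms and stacks are given by

$$t::=a\mid \lambda a.t\mid t\,t\mid \mathsf{cc}\mid \mathsf k_\pi\mid \mathsf{new}\mid \bullet\mid \mathsf z,\qquad \pi::=\mathsf{nil}\mid t\cdot\pi .$$

Here $a$ is a variable, and $\mathsf z$ ranges over infinitely many *inert constants*, one of which is $\mathsf{stop}$. Substitution also acts inside $\mathsf k_\pi$. Put $\hat t=\lambda a.\,t[a/\bullet]$, with $a$ fresh. The rules on closed processes are:

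$$\begin{aligned}
t\,u\star\pi&\succ t\star u\cdot\pi, &\lambda a.t\star u\cdot\pi&\succ t[u/a]\star\pi,\\
\mathsf{cc}\star t\cdot\pi&\succ t\star \mathsf k_\pi\cdot\pi, &\mathsf k_\pi\star t\cdot\pi'&\succ t\star\pi,\\
\mathsf{new}\star t\cdot\pi&\succ t\star\bullet\cdot\pi, &\bullet\star v\cdot t\cdot h\cdot\pi&\succ h\star v\cdot\hat t\cdot\mathsf{nil}.
\end{aligned}$$

At most one rule applies to any process. We also write $\succ$ for the reflexive transitive closure.

The symbol $\bullet$ is a shared cell. The last rule abstracts a suspended computation over the cell, so that all its occurrences can be updated together. It is modelled on the lookup rule of classical call-by-need [1, 15].

A *program* is a closed term with no $\mathsf k_\pi$ and no inert constant. A *$\lambda_c$-term* uses only variables, abstraction, application and $\mathsf{cc}$. Write $\mathsf I=\lambda a.a$. A *pole* is a set $\perp\!\!\!\perp$ of processes closed under anti-reduction.

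### 1.3 New results

We take AC in the form "every set can be well-ordered". Section 4 associates with each pole a realizability algebra $\mathcal B$, whose proof-like terms are represented by programs.

**Theorem A.** There is a program $\mathsf{ac}$ which, for every pole, realizes AC in Krivine's realizability model of $\mathcal B$.

Define a typed calculus $\lambda\mathrm{ZFC}$ as follows. Its types are the formulas of set theory, written with $\bot,\to,\forall$. Its rules are those of Curry-style natural deduction, with $\mathsf{cc}$ for Peirce's law. Each axiom of ZF or of equality is inhabited by its usual $\lambda_c$-realizer [10], and AC is inhabited by $\mathsf{ac}$. Thus the inhabited sentences are exactly the theorems of ZFC.

**Theorem B.**

1. *Normalization.* If $\Gamma\vdash t:F$ in $\lambda\mathrm{ZFC}$, then $t\star\mathsf{nil}$ halts, free variables being treated as inert constants.
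2. *Consistency.* No closed term has type $\bot$.
3. *Extraction.* For each primitive recursive relation $R$ there is a $\lambda_c$-term $W_R$ with the following property. If $\vdash t:\forall n\in\omega\,\exists m\in\omega\,R(n,m)$, then for every $n$,
$$W_R\,t\star\underline n\cdot\mathsf{stop}\cdot\mathsf{nil}\ \succ\ \mathsf{stop}\star\underline m\cdot\pi$$
for some $\pi$ and some $m$ with $R(n,m)$.

Blass's axiom SVC [3] says that there is a set $S$ such that every nonempty set is a surjective image of $\eta\times S$ for some ordinal $\eta$.

**Theorem C.** One closed $\lambda_c$-term realizes SVC in every realizability algebra over a ground model of ZFC.

Over ZF, SVC holds if and only if AC can be forced by a set forcing [3], and if and only if the universe is a symmetric extension of an inner model of ZFC [16]. So every realizability model is a symmetric extension, which settles that direction of Karagila's question.

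Compared with [15], Theorem B replaces arithmetic with dependent choice by all of ZFC. In particular it covers, through the usual interpretation, extensional arithmetic with choice at all finite types. Compared with [13], Theorem A removes parallelism (see Proposition 10), and Theorem C removes every hypothesis on $\gimel 2$.

**Scope.** The calculus is call-by-name and does not contain Miquey's dependent eliminators or cofixpoint syntax. As in [15], normalization means termination of the machine. As in [13], $\mathsf{ac}$ is obtained by translating a given finite proof into a term, and we do not print that term.

One can also compute with the arithmetical consequences of ZFC by relativizing whole proofs to $L$, but this does not realize AC. Here formulas keep their standard realizability interpretation, and the choice-free parts of a proof keep their usual programs.

We work in ZFC. As usual, assertions about arbitrary formulas or derivations are schemes.

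## 2. Realizability models

### 2.1 Background

The following is from [10] and [13, §§1–2].

A realizability algebra has sets $\Lambda$ of terms and $\Pi$ of stacks, operations of application, push and continuation, and combinators $\mathsf B,\mathsf C,\mathsf I,\mathsf K,\mathsf W,\mathsf{cc}$. It has a pole closed under their anti-reduction rules. It also has a set of proof-like terms, containing the combinators and closed under application. Every closed $\lambda_c$-term denotes a proof-like term.

A formula $F$ with parameters in $V$ has a falsity value $\|F\|\subseteq\Pi$. We write $t\Vdash F$ if $t\star\pi$ is in the pole for every $\pi\in\|F\|$. The clauses we need are

$$\|\bot\|=\Pi,\qquad \|x\mathrel{\not\varepsilon}y\|=\{\pi:(x,\pi)\in y\},$$
$$\|F\to F'\|=\{t\cdot\pi:t\Vdash F,\ \pi\in\|F'\|\},\qquad \|\forall x\,F\|=\bigcup_x\|F(x)\|.$$

Also $\|x\ne y\|$ is $\Pi$ if $x=y$, and empty otherwise. There are two further predicates, $\notin$ and $\subset$. The relations $\varepsilon,=,\in$ are defined by negation, and $x\approx y$ is $\neg(x\subset y\to y\subset x\to\bot)$.

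Any definable function on $V$ may be used as a function symbol. Any definable assignment of falsity values may be used as a predicate.

The theory $\mathrm{ZF}_\varepsilon$ has the axioms

$$x\in y\leftrightarrow\exists z\,\varepsilon\,y\ (x\approx z),\qquad x\subset y\leftrightarrow\forall z\,\varepsilon\,x\ (z\in y),$$

together with induction, comprehension, pairing, union, power set, collection and infinity for $\varepsilon$. Infinity is the following scheme: every individual is an $\varepsilon$-element of some $b$ with $\forall x\,\varepsilon\,b\,(\exists y\,F\to\exists y\,\varepsilon\,b\ F)$. This theory proves ZF for $(\in,\approx)$. The sentences AC and SVC always refer to $(\in,\approx)$.

We use two results of Krivine.

- Classical natural deduction preserves realizability (adequacy).
- Each axiom of $\mathrm{ZF}_\varepsilon$, and each equality axiom for $=$, is realized by a $\lambda_c$-term independent of the algebra. The proofs use only the falsity values of the formulas in the schemes, so additional symbols are allowed.

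The guarded formula $s=s'\hookrightarrow F$ has falsity value $\|F\|$ if $s=s'$, and $\emptyset$ otherwise. Fixed $\lambda_c$-terms realize its equivalence with $s=s'\to F$.

Let $\langle\varphi\rangle\in\{0,1\}$ be the function symbol giving the truth value of $\varphi$ in $V$. Write $\forall x^A F$ for $\forall x(\langle x\in A\rangle=1\hookrightarrow F)$, and put $\gimel A=A\times\Pi$.

### 2.2 A uniformly realized theory

In $V$, let $x<y$ mean $\operatorname{rk}x<\operatorname{rk}y$. Let $x<_b y$ be the formula $\langle b=1\to x<y\rangle=1$.

We use the following function symbols, defined in $V$. The *mixture* $m_b(x,y)$ is $x$ if $b=1$, and $y$ otherwise. The *types* are Scott-style back-and-forth invariants:

$$\operatorname{tp}_\alpha(x)=\{(\beta,\pi,\operatorname{tp}_\beta(z)):\beta<\alpha,\ \pi\in\Pi,\ (z,\pi)\in x\}.$$

By induction on $\alpha$, the range $\operatorname{Tp}_\alpha$ of $\operatorname{tp}_\alpha$ is a set. Equality of $\alpha$-types implies equality of $\beta$-types for $\beta\le\alpha$. An arbitrary set $w$ used as an index stands for its rank. Finally, put

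$$\operatorname{sim}(b,w,x,y)=\begin{cases}\langle\operatorname{tp}_w(x)=\operatorname{tp}_w(y)\rangle&\text{if }b=1,\\ \langle x=y\rangle&\text{otherwise.}\end{cases}$$

Let $T$ be the following first-order theory.

- **(T1)** $\mathrm{ZF}_\varepsilon$ and the equality axioms.
- **(T2)** The universal Horn sentences between equations, and the sentences $\forall\vec x\,\exists y\,f(\vec x,y)=1$, that provably hold in $V$. Also $0\neq1$ and $x\,\varepsilon\,\gimel A\leftrightarrow\langle x\in A\rangle=1$.
- **(T3)** Induction along $<_1$, and $y\,\varepsilon\,x\to y<_1x$.
- **(T4)** For each formula $F$, with $c_F$ the function symbol $\vec x\mapsto\|F(\vec x)\|$:
$$c_F(\vec x)=c_F(\vec y)\to F(\vec x)\to F(\vec y).$$
- **(T5)** If $\operatorname{sim}(b,w,x,y)=1$, $w'<_b w$ and $z\,\varepsilon\,x$, then some $z'\,\varepsilon\,y$ satisfies $\operatorname{sim}(b,w',z,z')=1$.

**Lemma 1.** Each theorem of $T$ is realized by a $\lambda_c$-term independent of the algebra.

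*Proof.* By adequacy it suffices to treat the axioms, up to logical equivalence. (T1) was quoted above.

For (T2), $\mathsf I$ realizes a true Horn sentence written with guards. If $f(\vec x,y)=1$ for some $y$, then $\|\forall y\,f(\vec x,y)\neq1\|=\Pi$, so $\mathsf I$ realizes its negation. Moreover $\|0\ne1\|=\emptyset$ and $\|x\mathrel{\not\varepsilon}\gimel A\|=\|\langle x\in A\rangle\ne1\|$.

For (T3), let $\mathsf Y$ be Turing's fixed point combinator. If $t\Vdash\forall x(\forall y(y<_1x\hookrightarrow F(y))\to F(x))$, then $\mathsf Y\star t\cdot\pi$ is in the pole for all $\pi\in\|F(x)\|$, by induction on the rank of $x$. Also $\mathsf I\Vdash\langle y<x\rangle\ne1\to y\mathrel{\not\varepsilon}x$.

The guarded form of (T4) is realized by $\mathsf I$.

For (T5), suppose that its first two hypotheses hold in $V$. We claim that

$$\|z\mathrel{\not\varepsilon}x\|\subseteq\|\forall z'(\operatorname{sim}(b,w',z,z')=1\hookrightarrow z'\mathrel{\not\varepsilon}y)\|.$$

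Let $(z,\pi)\in x$. If $b\ne1$, then $x=y$, and we take $z'=z$. If $b=1$, then $(\operatorname{rk}w',\pi,\operatorname{tp}_{w'}(z))$ belongs to $\operatorname{tp}_w(x)=\operatorname{tp}_w(y)$. So some $z'$ satisfies $(z',\pi)\in y$ and $\operatorname{tp}_{w'}(z')=\operatorname{tp}_{w'}(z)$. This proves the claim, and hence $\mathsf I$ realizes the guarded contrapositive of (T5). ∎

### 2.3 Reasoning in $T$

By (T2), $\gimel2$ is a Boolean algebra, and the $<_1$-predecessors of any individual form a set. Elementary facts about $<_b$ and $m_b$ used below are instances of (T2). Each is checked in $V$ by taking $b=0$ and $b=1$.

A *map* is a formula assigning to each argument a value that is unique up to $\approx$. It need not respect $\approx$ in its argument. By collection and comprehension, the values of a map on a set form a set. Such a map is itself coded by a set, using the function symbol for pairing in $V$, which is injective by (T2).

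Maps can be defined by recursion along a well-founded relation with sets of predecessors, provided earlier values are used only up to $\approx$. The usual proof applies: approximations agree up to $\approx$ by induction, and are joined by collection and union. For rank functions this is written out in [11].

**Lemma 2** (in $T$). Let $\sim$ be a definable symmetric relation. Suppose that whenever $x\sim y$ and $z\,\varepsilon\,x$, some $z'\,\varepsilon\,y$ satisfies $z\sim z'$. Then $x\sim y$ implies $x\approx y$.

*Proof.* Use $\varepsilon$-induction on $x$. Each $\varepsilon$-element of $x$ is related to one of $y$, and conversely by symmetry. These related elements are $\approx$-equal by the induction hypothesis. Hence $x\subset y$ and $y\subset x$. ∎

## 3. Proof of Theorem C

We prove SVC in $T$. The idea is that an individual is determined up to $\approx$ by an ordinal and by its type at one fixed level.

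Call $b\,\varepsilon\,\gimel2$ *null* if there is a nonempty set $W$ such that

$$\forall w\,\varepsilon\,W\ \exists w'\,\varepsilon\,W\ (w'<_bw).$$

Such a $W$ is a *witness* for $b$. The non-null elements form Krivine's ultrafilter [11]. Lemma 3 is essentially his. We include its proof to show that it needs only $T$.

**Lemma 3.**

1. The element $1$ is not null. If $a$ and $b$ are null, so is $a\vee b$.
2. For non-null $b$ there is a map $\rho_b$ onto the ordinals, defined uniformly in $b$, with
$$\rho_b(x)\approx\{\rho_b(y):y<_bx\},\qquad \rho_b(m_b(x,y))\approx\rho_b(x).$$
3. For every $b\,\varepsilon\,\gimel2$, either $b$ or $\neg b$ is null.

*Proof.* (1) The first assertion follows from (T3). If $W,W'$ are witnesses for $a,b$, then $\{m_a(w,w'):w\,\varepsilon\,W,\ w'\,\varepsilon\,W'\}$ is a witness for $a\vee b$.

(2) Suppose a nonempty definable class had no $<_b$-minimal element. Infinity and comprehension would then give a witness for $b$. So $<_b$ is well-founded.

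Let $y\prec x$ mean that $y<_bx$ and $y=m_b(y,\emptyset)$. This implies $\langle\operatorname{rk}y\le\operatorname{rk}x\rangle=1$, so the predecessors of $x$ form a set. Define $\rho_b(x)\approx\{\rho_b(y):y\prec x\}$ by recursion.

The individuals $x$ and $m_b(x,y)$ have the same predecessors, which gives the second equation. The first follows because $y<_bx$ implies $m_b(y,\emptyset)\prec x$.

Since $<_b$ is transitive, the values are ordinals, and they form an initial segment. Since $y\,\varepsilon\,x$ implies $y<_bx$, induction shows that $\rho_b(x)$ is at least the $\in$-rank of $x$. So every ordinal is a value.

(3) Suppose neither is null. Let $F(b,x)$ say that $\rho_b(x)\approx\rho_{\neg b}(x)$.

Every ordinal $\gamma$ is $\rho_b(x)$ for some $x$ satisfying $F(b,x)$. Indeed, choose $u,v$ with $\rho_b(u)\approx\gamma\approx\rho_{\neg b}(v)$, and put $x=m_b(u,v)=m_{\neg b}(v,u)$.

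Now suppose that $F(b,x)$, $F(b,y)$ and $c_F(b,x)=c_F(b,y)$. Put $z=m_b(x,y)$. By (T2), $c_F(b,z)=c_F(b,x)$. So $F(b,z)$ holds by (T4), and

$$\rho_b(x)\approx\rho_b(z)\approx\rho_{\neg b}(z)\approx\rho_{\neg b}(y)\approx\rho_b(y).$$

Thus $c_F(b,x)\mapsto\rho_b(x)$, for $x$ satisfying $F(b,x)$, is a map from a subset of $\gimel\mathcal P(\Pi)$ onto all the ordinals. This is impossible. ∎

By collection, fix a set $\theta$ having a witness for every null element among its $\varepsilon$-elements. By (T3), each null element then has a witness all of whose $\varepsilon$-elements are $<_1\theta$. We use only such witnesses from now on.

**Lemma 4.** If $\theta<_1v$ and $a=\langle u<v\rangle$ is not null, then $\rho_1(u)\in\rho_1(v)$.

*Proof.* By Lemma 3, $\neg a$ has a witness $W$. We first show, by $<_a$-induction on $x$, that

$$\rho_a(x)\le\rho_1(m_a(x,w))\quad\text{for all }w\,\varepsilon\,W.$$

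Given $x'<_ax$, choose $w'\,\varepsilon\,W$ with $w'<_{\neg a}w$. Then $m_a(x',w')<_1m_a(x,w)$. Hence $\rho_a(x')\le\rho_1(m_a(x',w'))\in\rho_1(m_a(x,w))$, as required.

Fix $w\,\varepsilon\,W$. Since $w<_1v$, every $<_1$-predecessor of $m_a(v,w)$ is a $<_1$-predecessor of $v$. So $\rho_a(v)\le\rho_1(v)$. Finally, $<_1$ is contained in $<_a$, and $u<_av$. Therefore

$$\rho_1(u)\le\rho_a(u)\in\rho_a(v)\le\rho_1(v).\qquad∎$$

The next lemma is the key step.

**Lemma 5.** If $\langle x\ne y\rangle$ is null and $\operatorname{tp}_\theta(x)=\operatorname{tp}_\theta(y)$, then $x\approx y$.

*Proof.* Put $b=\langle x\ne y\rangle$, and let $W$ be a witness for $b$. Define

$$u\sim v\iff\exists w\,\varepsilon\,W\ \operatorname{sim}(b,w,u,v)=1.$$

This relation is symmetric. Every $w\,\varepsilon\,W$ has a $<_b$-predecessor in $W$, so (T5) shows that $\sim$ satisfies the hypothesis of Lemma 2.

Take any $w\,\varepsilon\,W$. From $w<_1\theta$, $b=\langle x\neq y\rangle$ and $\operatorname{tp}_\theta(x)=\operatorname{tp}_\theta(y)$, (T2) gives $\operatorname{sim}(b,w,x,y)=1$. Hence $x\sim y$, and so $x\approx y$. ∎

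*Proof of Theorem C.* Put $D=\gimel\operatorname{Tp}_\theta$. Its elements are distinguished by $=$, whereas SVC concerns $\approx$. We first replace $D$ by a suitable extensional set.

The *kernel* of a map $h$ on $D$ is the relation $h(d)\approx h(d')$. By the power set axiom, a single set contains a code for every binary relation on $D$. By collection, there is therefore a set $M$ of coded maps on $D$ such that every map on $D$ has the same kernel as a member of $M$. Put

$$S=\{g(d):g\,\varepsilon\,M,\ d\,\varepsilon\,D\}.$$

Let $X$ be nonempty. In $V$, for all $X$ and $\theta$, there is an injection of $V_{\operatorname{rk}X}$ into the ordinals above $\operatorname{rk}\theta$. By (T2), there is thus an individual $j$ such that, for $x,y\,\varepsilon\,X$,

$$\theta<_1j[x],\qquad \langle x\ne y\rangle=\langle j[x]<j[y]\rangle\vee\langle j[y]<j[x]\rangle.$$

Here $j[x]$ is the function symbol for application in $V$. Put $\nu(x)\approx\rho_1(j[x])$, and choose an ordinal $\eta$ above all these values.

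Suppose $\nu(x)\approx\nu(y)$. By Lemma 4, both disjuncts above are null, so $\langle x\ne y\rangle$ is null. By Lemma 5, for each $d\,\varepsilon\,D$ the set of ordinary pairs

$$h(d)=\{(\nu(x),x):x\,\varepsilon\,X,\ \operatorname{tp}_\theta(x)=d\}$$

is a partial function from $\eta$ to $X$, in the sense of $(\in,\approx)$. The ranges of these functions cover $X$.

Choose $g\,\varepsilon\,M$ with the same kernel as $h$. Then

$$(\alpha,g(d))\longmapsto h(d)(\alpha)$$

respects $\approx$ and is a partial surjection from $\eta\times S$ onto $X$. Extend it by a constant value. Thus $T\vdash\mathrm{SVC}$, and Lemma 1 finishes the proof. ∎

## 4. The algebra with a shared cell

As in [13], we obtain AC by adding a generic object, here an enumeration of a witness for SVC. Forcing as a programming effect comes from [9, 14], and presheaf formulations of it appear in [7]. In our version the certificates stay in the terms, and ordinary machine steps do not touch them.

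Fix a pole $\perp\!\!\!\perp$ for the machine of §1.2. From now on $\Lambda,\Pi$ are its closed terms and stacks, and $\Lambda_0,\Pi_0$ are those not containing $\bullet$. The latter form a realizability algebra $\mathcal A$, with the combinators given by their usual $\lambda$-terms. Write $\Vdash_0$ and $\|\cdot\|_0$ for realizability in $\mathcal A$.

### 4.1 Tables and worlds

Within $T$, let $S$ now be the least nonempty $V_\alpha$ witnessing SVC. A *table* is a finite sequence of elements of $S$. Define

$$r\sqsupseteq p\ :\equiv\ r\text{ is a table and }p\subset r,\qquad r\trianglerighteq q\ :\equiv\ \forall p\,(q\sqsupseteq p\to r\sqsupseteq p).$$

By Lemma 1 there are $\lambda_c$-terms, independent of the pole, with

$$\mathsf e_0\Vdash_0\emptyset\sqsupseteq\emptyset,\qquad \mathsf{rf}\Vdash_0\forall q(q\sqsupseteq\emptyset\to q\sqsupseteq q),\qquad \mathsf{tr}\Vdash_0\forall p\forall q(q\sqsupseteq p\to q\trianglerighteq p).$$

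Let $\varphi(P)$ say that $P$ is the set of all tables. In $V$, put $K=V_\kappa$, where $\kappa\ge1$ is least such that

$$\|\forall P\,\neg\varphi(P)\|_0=\|\forall P^K\,\neg\varphi(P)\|_0.$$

Such a $\kappa$ exists because $\Pi_0$ is a set. The fixed realizer of $\exists P\,\varphi(P)$ then also realizes $\neg\forall P^K\neg\varphi(P)$. By (T2) and (T3), $\gimel K$ is $\varepsilon$-transitive. So a $\lambda_c$-term independent of the pole realizes, in $\mathcal A$,

$$\text{every table is }\approx\text{ to an }\varepsilon\text{-element of }\gimel K.\tag{K}$$

The elements of $K$ are called *worlds*. An *edge* $e:q\to r$ between worlds is a term $e\in\Lambda_0$ with $e\Vdash_0r\trianglerighteq q$. Put

$$d\circ e=\lambda v.\,d\,(e\,v),\qquad t^e=t[\bullet\circ e/\bullet].$$

For a finite path $\sigma$ of edges, possibly empty, let $t^\sigma$ be the result of these substitutions in order. Use the same notation for stacks. This operation fixes $\Lambda_0$ and $\Pi_0$, and commutes with all term and stack constructors.

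### 4.2 The algebra $\mathcal B$

A *family of terms* is a sequence $(U_q)_{q\in K}$ of subsets of $\Lambda$ such that $t\in U_q$ and $e:q\to r$ imply $t^e\in U_r$. Families of stacks are defined in the same way. These families are the terms and stacks of $\mathcal B$.

Application, push and continuation are pointwise. For example, $(UU')_q=\{t\,t':t\in U_q,\ t'\in U'_q\}$. The combinators are constant singleton families.

The pole of $\mathcal B$ consists of the pairs $U\star P$ such that $t\star\pi\in{\perp\!\!\!\perp}$ for all $q$, all $t\in U_q$ and all $\pi\in P_q$. For each combinatory reduction rule, every machine process belonging to its left side reduces to one belonging to its right side, at the same world. So this pole is closed under anti-reduction.

A family $U$ is proof-like if $U_\emptyset$ contains a program, which is then said to represent it. This makes $\mathcal B$ a realizability algebra.

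For a formula $F$ interpreted in $\mathcal B$, let $\|F\|_q$ be the union of the sets $P_q$ for $P\in\|F\|$. Define

$$t\Vdash_qF\iff t^\sigma\star\pi\in{\perp\!\!\!\perp}\ \text{ for all paths }\sigma:q\to r\text{ and all }\pi\in\|F\|_r.$$

A subscript $q$, $r$, $p$ or $\emptyset$ always denotes a world, while the subscript $0$ refers to $\mathcal A$.

The sets $\{t:t\Vdash_qF\}$ form a family, and it is the largest realizer of $F$ in $\mathcal B$. Consequently

$$\|\bot\|_q=\Pi,\quad \|F\to F'\|_q=\{t\cdot\pi:t\Vdash_qF,\ \pi\in\|F'\|_q\},\quad \|\forall xF\|_q=\bigcup_x\|F(x)\|_q.$$

A new predicate can be specified by giving a family of stacks for each value of its arguments.

Call $F$ *uniformly realized* if one program $t$ satisfies $t\Vdash_\emptyset F$ for every pole. By adequacy and Lemma 1, the uniformly realized sentences are closed under deduction and include $T$. The precise content of Theorem A is that AC is uniformly realized.

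The construction is not vacuous. If every process in $\perp\!\!\!\perp$ reduces to one with head $\mathsf{stop}$, then $t\star\mathsf{nil}\notin{\perp\!\!\!\perp}$ for every program $t$, so no proof-like term realizes $\bot$.

### 4.3 Handles

A handle for $p$ produces on demand a certificate that the current world extends $p$. Formally, let $H_p(q)$ be the set of $g\in\Lambda$ with the following property. For every path $\sigma:q\to r$ and all $t,h,\pi$, there is $v\in\Lambda_0$ such that

$$v\Vdash_0r\sqsupseteq p\qquad\text{and}\qquad g^\sigma\star t\cdot h\cdot\pi\succ h\star v\cdot\hat t\cdot\mathsf{nil}.$$

These sets form a family $H_p$.

If $\sigma=e_1\dots e_n$, then $\bullet^\sigma\star v\cdot\pi\succ\bullet\star e_n(\cdots(e_1v))\cdot\pi$. Hence

$$v\Vdash_0q\sqsupseteq p\quad\Longrightarrow\quad\bullet\,v\in H_p(q).\tag{1}$$

Define $\|H_p\to F\|_q=\{g\cdot\pi:g\in H_p(q),\ \pi\in\|F\|_q\}$, and put

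$$G(p):\equiv\neg(H_p\to\bot).$$

The formulas $H_p\to F$ and $G(p)\to F$ are uniformly equivalent. The two implications are realized by

$$\lambda f\,d.\,\mathsf{cc}(\lambda k.\,d(\lambda g.\,k(f\,g)))\qquad\text{and}\qquad\lambda f\,g.\,f(\lambda m.\,m\,g).$$

In the programs below, $c$ stands for $\bullet\,\mathsf e_0$, and $\bullet$ occurs nowhere else. By (1), $c^\sigma\in H_\emptyset(q)$ for every path $\sigma:\emptyset\to q$. So, to verify such a program, it suffices to fix a world $q$, treat $c$ as an arbitrary element of $H_\emptyset(q)$, and test against $\|F\|_q$.

### 4.4 The old model inside the new one

For each formula $A$ interpreted in $\mathcal A$, introduce a predicate $A^\circ$ in $\mathcal B$ with $\|A^\circ\|_q=\|A\|_0$ for all $q$.

If $u\in\Lambda_0$, then $u\Vdash_qA^\circ$ if and only if $u\Vdash_0A$. For arbitrary $t$, we have $\mathsf{new}\,\hat t\in\Lambda_0$ and $\mathsf{new}\,\hat t\star\pi\succ t\star\pi$. Hence

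$$t\Vdash_qA^\circ\quad\Longrightarrow\quad\mathsf{new}\,\hat t\Vdash_0A.\tag{2}$$

**Lemma 6.** The universal closures of the following are uniformly realized:

$$(A\to B)^\circ\leftrightarrow(A^\circ\to B^\circ),\qquad(\forall xA)^\circ\leftrightarrow\forall x\,A^\circ,$$
$$\bot^\circ\leftrightarrow\bot,\qquad(x\ne y)^\circ\leftrightarrow x\ne y.$$

*Proof.* In each case the falsity value of the left side is contained in that of the right side. So $\mathsf I$ realizes the implication from right to left. For $\forall$, the two values are equal.

For the first implication from left to right, use

$$\lambda w\,t.\,\mathsf{cc}\big(\lambda k.\,c\,t\,(\lambda v\,f.\,k(w(\mathsf{new}\,f)))\big).$$

Let $w\Vdash_q(A\to B)^\circ$, $t\Vdash_qA^\circ$ and $\pi\in\|B\|_0$. On the stack $w\cdot t\cdot\pi$, this program reduces to $w\star(\mathsf{new}\,\hat t)\cdot\pi$, which is in the pole by (2).

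For the last two, use $\lambda t.\,c\,t\,(\lambda v\,f.\,\mathsf{new}\,f)$. On any stack $t\cdot\pi$ it reduces to $t\star\mathsf{nil}$, and $\mathsf{nil}\in\Pi_0$. ∎

Conversely, membership in $\mathcal B$ can be described in $\mathcal A$. Add to the language of $\mathcal A$ the predicate

$$\|N(p,y,x)\|_0=\{\hat t\cdot\pi:\ t\Vdash_py\,\varepsilon\,x,\ \pi\in\Pi_0\}$$

for $p\in K$, with empty falsity value for $p\notin K$. There is no circularity, since the definitions of $K$ and $\mathcal B$ do not mention $N$.

**Lemma 7.** The universal closures of the following are uniformly realized. In (G3), $A$ is any formula of the language of $\mathcal A$.

- **(G1)** $G(p)\wedge G(p')\to\big(\exists r\,(r\sqsupseteq p\wedge r\sqsupseteq p')\big)^\circ$.
- **(G2)** $\big(\forall r\,(r\sqsupseteq p\to r\sqsupseteq p')\big)^\circ\wedge G(p)\to G(p')$.
- **(G3)** $\Delta_A^\circ\to\exists r\,(A^\circ(r)\wedge G(r))$, where
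$$\Delta_A:\equiv\forall q\big(q\sqsupseteq\emptyset\to\neg\forall r^K(r\trianglerighteq q\to r\sqsupseteq r\to A(r)\to\bot)\big).$$
- **(G4)** $y\,\varepsilon\,x\to\exists p\,\big(\langle p\in K\rangle=1\wedge G(p)\wedge\neg N^\circ(p,y,x)\big)$.
- **(G5)** $G(p)\wedge\neg N^\circ(p,y,x)\to y\,\varepsilon\,x$.

*Proof.* We realize equivalent forms, using Lemma 6 and §4.3. In each case fix a world $q$, and let the arguments satisfy the corresponding hypotheses at $q$.

**(G1).** We realize $(\forall r(r\sqsupseteq p\to r\sqsupseteq p'\to\bot))^\circ\to H_p\to H_{p'}\to\bot$ by

$$\lambda w\,g\,g'.\ g\,\mathsf I\,\big(\lambda v\,f.\ g'\,\mathsf I\,(\lambda v'f'.\ w\,v\,v')\big).$$

Execution reaches $w\star v\cdot v'\cdot\mathsf{nil}$, with $v\Vdash_0q\sqsupseteq p$ and $v'\Vdash_0q\sqsupseteq p'$. This is in the pole, by the instance $r=q$ of the hypothesis on $w$.

**(G2).** We realize $(\forall r(r\sqsupseteq p\to r\sqsupseteq p'))^\circ\to(H_{p'}\to\bot)\to H_p\to\bot$ by

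$$\lambda w\,m\,g.\ g\,w\,\Big(\lambda v\,f.\ m\,\big(\lambda t\,h.\ g\,t\,(\lambda v'.\,h\,(\mathsf{new}\,f\,v'))\big)\Big).$$

Execution reaches $m\star g'\cdot\mathsf{nil}$, where $g'=\lambda t\,h.\,g\,t\,(\lambda v'.\,h(\mathsf{new}\,\hat w\,v'))$. For a path $\sigma:q\to r$,

$$(g')^\sigma\star t\cdot h\cdot\pi\succ h\star(\mathsf{new}\,\hat w\,v')\cdot\hat t\cdot\mathsf{nil}$$

for some $v'\Vdash_0r\sqsupseteq p$. By (2), $\mathsf{new}\,\hat w\,v'\Vdash_0r\sqsupseteq p'$. Thus $g'\in H_{p'}(q)$, and $m\star g'\cdot\mathsf{nil}$ is in the pole.

**(G3).** We realize $\Delta_A^\circ\to\neg\forall r(A^\circ(r)\to H_r\to\bot)$ by

$$\lambda w\,m.\ c\,m\,(\lambda v\,f.\ w\,v\,L_f),\qquad L_f=\lambda e\,v'u.\ \mathsf{new}\,\big(\lambda d.\ f\,(d\circ e)\,u\,(d\,v')\big).$$

Execution reaches $w\star v\cdot L_{\hat m}\cdot\mathsf{nil}$, with $v\Vdash_0q\sqsupseteq\emptyset$ and $L_{\hat m}\in\Lambda_0$. It remains to show that

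$$L_{\hat m}\Vdash_0\forall r^K(r\trianglerighteq q\to r\sqsupseteq r\to A(r)\to\bot).$$

Take $r\in K$, $e\Vdash_0r\trianglerighteq q$, $v'\Vdash_0r\sqsupseteq r$, $u\Vdash_0A(r)$ and $\pi\in\Pi_0$. Then $e:q\to r$ is an edge, and

$$L_{\hat m}\star e\cdot v'\cdot u\cdot\pi\succ m^e\star u\cdot(\bullet\,v')\cdot\pi.$$

We have $m^e\Vdash_rA^\circ(r)\to H_r\to\bot$ and $u\Vdash_rA^\circ(r)$. Also $\bullet\,v'\in H_r(r)$ by (1). So this process is in the pole.

**(G4).** We realize $y\,\varepsilon\,x\to\neg\forall p^K(H_p\to N^\circ(p,y,x))$ by

$$\lambda t\,m.\ c\,t\,\big(\lambda v\,f.\ \mathsf{new}\,(\lambda d.\ m\,(d\,(\mathsf{rf}\,v))\,f)\big).$$

Execution reaches $m\star(\bullet\,(\mathsf{rf}\,v))\cdot\hat t\cdot\mathsf{nil}$. By (1), $\bullet\,(\mathsf{rf}\,v)\in H_q(q)$. By definition, $\hat t\cdot\mathsf{nil}\in\|N(q,y,x)\|_0$. So the process is in the pole, by the instance $p=q$.

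**(G5).** We realize $H_p\to\neg(y\,\varepsilon\,x)\to N^\circ(p,y,x)$ by

$$\lambda g\,m\,f.\ g\,\mathsf I\,\big(\lambda v\,f'.\ \mathsf{new}\,(\lambda d.\ m\,(f\,(d\circ(\mathsf{tr}\,v))))\big).$$

There is nothing to check unless $p\in K$. A test stack then has the form $g\cdot m\cdot\hat t\cdot\pi$, with $t\Vdash_py\,\varepsilon\,x$. Execution reaches $m\star s\cdot\mathsf{nil}$, where $s=\hat t\,(\bullet\circ e)$ and $e=\mathsf{tr}\,v$ for some $v\Vdash_0q\sqsupseteq p$.

Thus $e:p\to q$ is an edge. For every path $\sigma$ from $q$ and every $\pi'$, we have $s^\sigma\star\pi'\succ(t^e)^\sigma\star\pi'$. Hence $s\Vdash_qy\,\varepsilon\,x$, and $m\star s\cdot\mathsf{nil}$ is in the pole. ∎

The program for (G3) is the memoizing step. It suspends its client $m$, obtains an extension of the table, and resumes $m$ with that extension recorded at every occurrence of the cell.

## 5. Proof of Theorem A

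We deduce AC in first-order logic from uniformly realized sentences.

By Lemma 6, the predicates $A^\circ$ describe a second structure with the same individuals, the same equality $=$ and the same function symbols. Call it *old*, and write $\varepsilon_0,\in_0,\approx_0$ for its relations. It satisfies (K) and $T$, including the schemes for formulas containing $N$.

The *new* structure $(\varepsilon,\in,\approx)$ satisfies $T$ for all formulas, including those mentioning old predicates and $G$. The relation $<_1$ is the same in both structures, because it is an equation.

**Step 1. The old ordinals are well-ordered for all formulas.**

Consider a nonempty class of old ordinals, defined by any formula and invariant under $\approx_0$. By (T3) in the new structure, it has a $<_1$-minimal element $\gamma$.

Suppose some $\gamma'\in_0\gamma$ belonged to the class. Then so would some $\gamma''\,\varepsilon_0\,\gamma$ with $\gamma''\approx_0\gamma'$. But $\gamma''<_1\gamma$ by (T3) in the old structure, a contradiction. So $\gamma$ is least.

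**Step 2. Every new set is determined by an old set.**

In the old structure, define by $<_1$-recursion

$$x^\flat\approx_0\{(p,y^\flat):\ y<_1x,\ \langle p\in K\rangle=1,\ \neg N(p,y,x)\},$$

using old ordered pairs. We claim that

$$x^\flat\approx_0x'^\flat\quad\Longrightarrow\quad x\approx x'.\tag{3}$$

Suppose $x^\flat\approx_0x'^\flat$ and $y\,\varepsilon\,x$. Then $y<_1x$. By (G4), there is $p$ with $G(p)$ and $(p,y^\flat)\in_0x^\flat$. This pair also belongs to $x'^\flat$. Hence there are $p',y'$ with

$$p'\approx_0p,\qquad y'^\flat\approx_0y^\flat,\qquad\neg N^\circ(p',y',x').$$

By (G2), $G(p')$ holds. By (G5), $y'\,\varepsilon\,x'$. Lemma 2, applied in the new structure, now gives (3).

**Step 3. The cell enumerates the old set $S$.**

For $n\in_0\omega$ and $s\in_0S$, say that $n$ *lists* $s$ if some old table $p$ satisfies $G(p)$ and $p(n)\approx_0s$. Here $\omega$ is the old one. By (G1), each $n$ lists at most one $s$, up to $\approx_0$.

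Given $s\in_0S$, let $A(r)$ say that $r$ is a table with $s$ in its range. Every table can be extended by appending $s$, and by (K) the extension has a representative in $\gimel K$. Thus $\Delta_A$ holds in the old structure. By (G3), some $n$ lists $s$.

**Step 4. Every new set can be well-ordered.**

Fix $X$. By SVC in the old structure, there are an old ordinal $\eta$ and an old surjection

$$f:\eta\times S\longrightarrow\{x^\flat:x<_1X\}\cup\{\emptyset\}.$$

Say that the old ordinal $\omega\cdot\alpha+n$ *codes* $x$ if $\alpha\in_0\eta$ and $n$ lists some $s$ with $f(\alpha,s)\approx_0x^\flat$.

By Step 3, every $x\,\varepsilon\,X$ has a code. By Step 3 and (3), individuals with $\approx_0$-equal codes are $\approx$-equal.

For $x\in X$, let $\mu(x)$ be the least old ordinal that codes some $x'\approx x$. It exists by Step 1, and

$$\mu(x)\approx_0\mu(y)\iff x\approx y.$$

The relation $\mu(x)\in_0\mu(y)$ on $X$ respects $\approx$, and it is a new set by comprehension. It is a strict linear order. By Step 1, every nonempty new subset of $X$ has a least element for it. This proves AC.

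The deduction uses finitely many instances of the schemes. Take its $\lambda_c$ proof term, and substitute for its hypotheses the realizers from Lemmas 1, 6 and 7 and from (K). None of these depends on the pole. The result is the program $\mathsf{ac}$. ∎

This also shows how the obstacle in [15] is avoided. The table is not indexed by the arguments of a choice function. It enumerates one fixed set $S$, with repetitions allowed, so adding an entry needs no equality test. Repetitions are resolved by taking least codes, which is ordinary classical reasoning and is implemented by backtracking.

## 6. Normalization, extraction and sequentiality

**Lemma 8.** Suppose $a_1:F_1,\dots,a_n:F_n\vdash t:F$ in $\lambda\mathrm{ZFC}$. Fix a pole, values for the free set variables, and a path $\sigma:\emptyset\to q$. If $u_i\Vdash_qF_i$ for all $i$, then $t^\sigma[\vec u/\vec a]\Vdash_qF$.

*Proof.* Use induction on the derivation, interpreting the equality of set theory by $\approx$. The axioms are covered by Lemma 1 and Theorem A. The rules for variables, application, $\forall$ and $\bot$ follow from the clauses of §4.2.

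For abstraction, extend $\sigma$ by an arbitrary path to a world $r$, and transport the $u_i$ along it. Against a stack in $\|F\|_r$, the abstraction makes one $\beta$-step, and the induction hypothesis applies at $r$.

For $\mathsf{cc}$, note that $\pi\in\|F\|_r$ implies $\mathsf k_\pi\Vdash_rF\to F'$ for every $F'$, because $(\mathsf k_\pi)^\tau=\mathsf k_{\pi^\tau}$ for every path $\tau$. ∎

**Lemma 9.** Let $\pi_0$ be a stack of inert constants. If $t\star\pi_0$ halts, so does $t\star\mathsf{nil}$.

*Proof.* Say that a process $P'$ *pads* $P$ if it is obtained by replacing some occurrences of $\mathsf{nil}$ in $P$ by $\pi_0$. By inspection of the six rules, if $P'$ pads $P$ and $P$ makes a step to $Q$, then $P'$ makes a step to a process padding $Q$. An infinite run from $t\star\mathsf{nil}$ would therefore give one from $t\star\pi_0$. ∎

*Proof of Theorem B.*

(1) The halting processes form a pole, since the machine is deterministic. For this pole, an inert constant realizes every formula at every world. By Lemma 8, $t\Vdash_\emptyset F$ when its free variables are replaced by inert constants.

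Every type $F$ has a stack of inert constants in $\|F\|_\emptyset$. For $\bot$, take $\mathsf{nil}$. The atoms $x\in y$ and $x\approx y$ are negations, so take $\mathsf z\cdot\mathsf{nil}$. For an implication, push $\mathsf z$ onto a stack for its conclusion. For a universal formula, use any instance.

Thus $t$ halts against such a stack, and Lemma 9 applies.

(2) For the empty pole, no term realizes $\bot$ at the world $\emptyset$. Apply Lemma 8.

(3) We use Krivine's integers [13, §2]. Let $\underline n$ be his numerals, and define, in any algebra,

$$\|\forall n^{\mathrm{int}}F\|=\{\underline n\cdot\pi:n\in\mathbb N,\ \pi\in\|F(n)\|\}.$$

He defines a set $\widetilde{\mathbb N}$ and gives fixed $\lambda_c$-realizers for three facts: it contains $0$ and is closed under successor; it satisfies induction for all formulas; and quantification over it is equivalent to $\forall n^{\mathrm{int}}$.

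By (T2), the successor axioms and the defining equations of the primitive recursive function symbols hold on $\widetilde{\mathbb N}$. So $(\widetilde{\mathbb N},=)$ is isomorphic to $(\omega,\approx)$, and by induction the isomorphism preserves each primitive recursive function. This deduction gives a $\lambda_c$-term $W_R$ such that, for every pole,

$$W_R\,t\Vdash_\emptyset\forall n^{\mathrm{int}}\,\neg\forall m^{\mathrm{int}}\,\big(\langle R(n,m)\rangle\ne1\big).$$

Fix $n$. Take as pole the processes that reduce to some $\mathsf{stop}\star\underline m\cdot\pi$ with $R(n,m)$. Then $\mathsf{stop}$ realizes $\forall m^{\mathrm{int}}(\langle R(n,m)\rangle\ne1)$ at every world. Hence $W_R\,t\star\underline n\cdot\mathsf{stop}\cdot\mathsf{nil}$ belongs to the pole, which is the assertion. ∎

A deterministic machine might still simulate parallelism by interleaving computations. We finish by checking that ours cannot implement even two-out-of-three voting.

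**Proposition 10.** There is no program $\gamma$ such that, for every pole, $\gamma\star t_1\cdot t_2\cdot t_3\cdot\mathsf{nil}$ belongs to the pole whenever two of the $t_i$ realize $\bot$.

*Proof.* Run $\gamma\star\mathsf z_1\cdot\mathsf z_2\cdot\mathsf z_3\cdot\mathsf{nil}$, with distinct inert constants other than $\mathsf{stop}$. If the run halts with some $\mathsf z_i$ in head position, choose that $i$. Otherwise choose $i=1$.

Replace $\mathsf z_i$ by $(\lambda a.a\,a)(\lambda a.a\,a)$, and the other two constants by $\mathsf{stop}$. Substituting closed $\bullet$-free terms for inert constants commutes with every machine step. So the new run never has $\mathsf{stop}$ in head position. Yet two of its arguments realize $\bot$ for the pole of processes that reach $\mathsf{stop}$. ∎
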